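# Complex Monte Carlo method with positive weights for interacting particles in a uniform magnetic field: polynomial cost and a sharp spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Monte Carlo method is constructed for $N$ interacting particles in a uniform magnetic field and a harmonic trap. The masses and charges are arbitrary, and the trap may be anisotropic. The pair potentials are attractive and confining, for example $r^p$ with $0<p\le2$ or $\log(1+r^2)$. The method needs no trial function and puts no constraint on the phase. Its weights are positive and log-concave.

We prove that it gives the partition function, the ground-state energy and the Fourier transform of the ground-state Wigner function to accuracy $\varepsilon$. The cost is polynomial in $N$, $1/\varepsilon$, the field and the couplings, and neither the field nor the couplings need be small. We also prove that the ground state is unique and that these interactions never reduce the spectral gap. The gap bound is attained.

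## I. Introduction

In a magnetic field the ground-state wave function is in general complex, and its phase is as unknown as its modulus. Examples are a charge in an anisotropic anharmonic well, and quarks of different charges bound by a linear potential. Such a function cannot be a density of random walkers, so ordinary diffusion Monte Carlo does not apply.

Several ways around this have been tried. The fixed-phase method [2] takes the phase from a trial function and gives an upper bound on the energy. The self-healing method [3] improves that phase iteratively. Exact methods carry the phase as a weight [4,5]. For closed paths of duration $\beta$, the mean of this weight is the ratio of the partition functions with and without the field. It decays as $\exp[-\beta(E_0(B)-E_0(0))]$. The energy difference is typically extensive and grows with the field, so the cost is exponential.

Our starting point is the Complex Diffusion Monte-Carlo method of Abdullaev, Musakhanov and Nakamura [1]. It aims to treat both modulus and phase without approximation, and was tested on one electron. Its averaging formula, Eq. (23) there, cancels the previously accumulated phase between numerator and denominator. That phase differs from walker to walker, so the cancellation is not valid in general. The tests cannot detect this, because all their trial functions have the exact phase.

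Recently Yu, Wei and Li [6] gave symmetry conditions for positive weights in bosonic auxiliary-field simulations. Positivity alone does not bound the running time. Polynomial bounds are known for quantum ferromagnets [7], for attractive lattice fermions with Kramers symmetry [8], and at high temperature [9]. At zero field, convex continuum potentials have a spectral gap [10] and admit efficient quantum algorithms [11]. In a magnetic field even uniqueness of the ground state can fail [12]. We know of no earlier polynomial bound for interacting continuum particles in a magnetic field at zero temperature and arbitrary coupling.

The method closest to ours comes from classical statistical mechanics. Biskup and Kotecký [13] wrote a Boltzmann factor as a mixture of Gaussians. Brydges and Spencer [14] showed that, for a real symmetric action, the effective action is convex in the logarithms of the mixing variables. We take this idea from them and show that the convexity survives the complex magnetic action. For the gap we use the Helffer–Sjöstrand representation [15] (see [16] for its use with real mixtures) and Combes–Thomas weights [17].

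Section II states the results and derives the method. Section III gives the algorithm and its errors. Section IV proves the gap bound. Section V discusses the results and their limits.

## II. Monte Carlo method with Gaussian walkers for systems with complex wave function

Put $\hbar=1$ and absorb the masses into the coordinates. Split the $n$ coordinates into two groups, $X=(x,y)$, with momenta $P$. The Hamiltonian is

$$H=H_0+U,\qquad H_0=\tfrac12\left|P+\tfrac12BX\right|^2+\tfrac12X\cdot KX, \tag{1}$$

$$B=\begin{pmatrix}0&C\\-C^T&0\end{pmatrix},\qquad K=\begin{pmatrix}K_1&0\\0&K_2\end{pmatrix}>0, \tag{2}$$

$$U=\sum_{\alpha=1}^k u_\alpha(q_\alpha),\qquad q_\alpha=\tfrac12|L_\alpha X|^2,\qquad u_\alpha(z)=\int_0^\infty \mathrm{Ein}(az)\,\lambda_\alpha(da). \tag{3}$$

All matrices are real. Each $L_\alpha$ has at most $n$ rows and is block diagonal, $L_\alpha X=(L'_\alpha x,L''_\alpha y)$. Further, $\mathrm{Ein}\,z=\int_0^z(1-e^{-v})\,dv/v$, and $\lambda_\alpha$ is a positive measure with $u_\alpha(1)<\infty$. The dot product is always bilinear.

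Since $zu'(z)=\int(1-e^{-az})\lambda(da)$, the class (3) contains

- $u=\log(1+z)$, with $\lambda=e^{-a}da$;
- $u=z^\gamma$ for $0<\gamma<1$, with $\lambda=\gamma^2a^{-1-\gamma}da/\Gamma(1-\gamma)$.

For $N$ particles in two or three dimensions, let $y$ collect the coordinates along one axis perpendicular to the field, and let $x$ collect the rest. The trap must be even in $y$. The matrix $C$ contains the cyclotron frequencies, which may differ in size and sign. A pair potential has $L_\alpha X\propto\vec r_i-\vec r_j$, and harmonic pair terms are included in $K$. The potentials $\log(1+r^2)$ and $r^p$ with $p<1$ are not convex.

Let $\hat C=\left(\begin{smallmatrix}0&C\\C^T&0\end{smallmatrix}\right)$. The roots of $\det(K-v^2+v\hat C)=0$ are $\pm\omega_j$, where $\omega_j>0$ are the normal frequencies of $H_0$. The smallest, $\omega$, is the gap of $H_0$. By continuity from $v=0$,

$$K-v^2+v\hat C>0\qquad\text{for }|v|<\omega. \tag{4}$$

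Let $E_0\le E_1\le\dots$ be the eigenvalues of $H$, and let $Z(\beta)=\mathrm{Tr}\,e^{-\beta H}$. As observables we take the Weyl operators $O_\zeta=e^{i\zeta\cdot Y}$, where $Y=(X,P)$ and $\zeta\in\mathbb R^{2n}$. Their mean values form the Fourier transform of the Wigner function, so they are sensitive to the phase as well as the modulus.

**Theorem 1.** *For every Hamiltonian (1)–(3) the ground state $\psi_0$ is unique, and $E_1-E_0\ge\omega$.*

**Theorem 2.** *Let each $u_\alpha$ be $g_\alpha>0$ times $\mathrm{Ein}\,z$, $\log(1+z)$ or $z^\gamma$, with $\gamma$ in a fixed finite subset of $(0,1)$. Let $\Lambda\ge2$ bound $\|C\|$, $\|K\|$, $\|K^{-1}\|$, $\|L_\alpha\|$ and $g_\alpha$. For any $\zeta$ and $0<\varepsilon,\delta<\frac12$, the algorithm of Section III returns, with probability at least $1-\delta$:*

*(a) for $\beta\ge1$, $Z(\beta)$ with relative error $\varepsilon$ and the thermal mean of $O_\zeta$ with absolute error $\varepsilon$, in $\mathrm{poly}(n,k,\Lambda,\beta,\varepsilon^{-1},\log\delta^{-1})$ operations;*

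*(b) $E_0$ and $\langle\psi_0|O_\zeta|\psi_0\rangle$ with absolute error $\varepsilon$, in $\mathrm{poly}(n,k,\Lambda,\varepsilon^{-1},\log\delta^{-1})$ operations.*

We count real arithmetic operations and evaluations of elementary functions, including the matrix exponential.

Under the assumptions of Theorem 2 we have the crude bounds

$$\omega\ge\frac1{2\Lambda^2},\qquad E_0\le E_*:=nk\Lambda^3,\qquad Z_0(\beta):=\mathrm{Tr}\,e^{-\beta H_0}\le e^{E_*}\quad(\beta\ge\tfrac12). \tag{5}$$

The first follows from $K-v^2+v\hat C\ge\Lambda^{-1}-v^2-|v|\Lambda$. The second follows from the trial function $e^{-|X|^2/2}$ and $u_\alpha(z)\le\Lambda(1+z)$. The third follows from $Z_0=\prod_j[2\sinh(\beta\omega_j/2)]^{-1}\le(\beta\omega)^{-n}$.

**The auxiliary variables.** In the rest of this section $U=\sum_\alpha g_\alpha\mathrm{Ein}(q_\alpha)$. We call such a potential *elementary*; Section III reduces the general case to it. Define

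$$F_\theta(z)=\int_0^1\theta a^{\theta-1}e^{-az}\,da .$$

Integration by parts gives $zF_\theta'=\theta(e^{-z}-F_\theta)$. Hence

$$z\,\frac{d}{dz}\left(F_\theta\, e^{\theta\,\mathrm{Ein}\,z}\right)=\theta\, e^{\theta\,\mathrm{Ein}\,z-z}\,(1-F_\theta)\ge0 .$$

The product therefore increases from $1$ to its limit $\Gamma(1+\theta)e^{\gamma_E\theta}$, where $\gamma_E$ is Euler's constant. The limit is at most $e^{\pi^2\theta^2/12}$, since $(\log\Gamma)''\le\pi^2/6$ on $[1,\infty)$. So

$$1\le F_\theta(z)\,e^{\theta\,\mathrm{Ein}\,z}\le e^{\theta^2}\qquad(z\ge0). \tag{6}$$

This reflects the known relation between the generalized Dickman and beta distributions.

Take $\tau=\beta/M$ and the one-step operator

$$T=e^{-\tau H_0/2}\prod_\alpha F_{\tau g_\alpha}(q_\alpha)\;e^{-\tau H_0/2}.$$

Let $e=(\alpha,l)$, $1\le l\le M$, run over $d=kM$ labels. Put $t_e=(l-\frac12)\tau$, $L_e=L_\alpha$, $\theta_e=\tau g_\alpha$ and $a_e=\exp s_e$. Then

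$$T^M=\int_{s\le0}T[a]\;\prod_e\theta_e\exp(\theta_es_e)\,ds_e . \tag{7}$$

Here $T[a]$ is $e^{-\beta H_0}$ with the factors $\exp(-\frac12a_e|L_eX|^2)$ inserted at the times $t_e$. Its kernel is a complex Gaussian. Only the numbers $a_e$ will be random; the integration over the coordinates is done exactly.

Write $H_0=\frac12Y\cdot hY$, $[Y_j,Y_l]=i\Sigma_{jl}$ and $Y(t)=e^{tH_0}Ye^{-tH_0}$. For ordered times $0\le t_1\le\dots\le t_p\le\beta$, Wick's theorem in the Gibbs state of $H_0$ reads

$$\left\langle e^{i\zeta_p\cdot Y(t_p)}\cdots e^{i\zeta_1\cdot Y(t_1)}\right\rangle_0=\exp\Big[-\tfrac12\sum_j\zeta_j\cdot\Xi(0)\zeta_j-\sum_{j>l}\zeta_j\cdot\Xi(t_j-t_l)\zeta_l\Big], \tag{8}$$

$$\Xi(t)=\langle Y(t)Y^T\rangle_0=e^{-it\Sigma h}\left(1-e^{-i\beta\Sigma h}\right)^{-1}i\Sigma . \tag{9}$$

Let $G(t)$ be the $XX$ block of $\Xi(t)$, continued with period $\beta$. It obeys $G(-t)=G(t)^T$. The Heisenberg equation is $\ddot X=KX-iB\dot X$, and $[\dot X_j,X_l]=-\delta_{jl}$. So $G$ is the Green function of $-\partial_t^2-iB\partial_t+K$ on the circle of length $\beta$.

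Let $J$ multiply the $y$ components by $i$. Then $J^{-1}(-iB)J=\hat C$, and $J$ commutes with $K$. Hence $G=J\mathcal GJ^{-1}$, where $\mathcal G$ is the Green function of the *real* operator

$$D=-\partial_t^2+\hat C\,\partial_t+K .$$

Define also

$$D_a=D+\sum_e a_e\,\delta(t-t_e)\,L_e^TL_e,\qquad a_e\ge0 .$$

The term $\hat C\partial_t$ is antisymmetric, so the form of $D_a$ is coercive on the Sobolev space $H^1$ of the circle. Thus $D_a$ has a real Green function $\mathcal G_a(t,t')$.

**The basic inequality.** Fix $0\le\mu<\omega$ and $\beta\ge1$. Let $w=e^{\chi}$, where $\chi$ is a periodic Lipschitz function with $|\dot\chi|\le\mu$. For a real vector $f$ put

$$\varphi(t)=\mathcal G_a(t,t_0)f,\qquad \psi(t)=\frac{w(t)}{w(t_0)}\,\varphi(t).$$

Test the equation $D_a\varphi=\delta(t-t_0)f$ against $w^2\varphi/w(t_0)^2$. Since $\int\psi\cdot\hat C\dot\psi\,dt=0$, this gives

$$f\cdot\varphi(t_0)=\int\Big[|\dot\psi|^2+\psi\cdot(K-\dot\chi^2-\dot\chi\hat C)\psi\Big]dt+\sum_ea_e|L_e\psi(t_e)|^2 .$$

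Now use (4) and the Sobolev inequality $\max|\psi|^2\le\int(|\dot\psi|^2+2|\psi|^2)\,dt$. We obtain

$$f\cdot\mathcal G_a(t_0,t_0)f\ \ge\ c\max_t|\psi(t)|^2+\sum_ea_e|L_e\psi(t_e)|^2 . \tag{10}$$

The constant $c>0$ depends only on $K$, $C$ and $\mu$. For $\mu=0$ one may take $c=1/(2\Lambda)$. The same inequality holds for the transposed kernel $\mathcal G_a(t_0,t)^T$, which corresponds to $\hat C\to-\hat C$.

The left side of (10) is at most $|f|\max|\psi|$. Therefore

$$\|\mathcal G_a(t,t_0)\|,\ \|\mathcal G_a(t_0,t)\|\ \le\ \frac{w(t_0)}{c\,w(t)} . \tag{11}$$

**Positivity of the weight.** Introduce the real block matrices

$$Q_{ee'}=\sqrt{a_ea_{e'}}\,L_e\,\mathcal G(t_e-t_{e'})L_{e'}^T,\qquad R_{ee'}=\sqrt{a_ea_{e'}}\,L_e\,\mathcal G_a(t_e,t_{e'})L_{e'}^T .$$

The resolvent identity gives $Q=R+QR$, that is, $(1+Q)(1-R)=1$. So $\det(1+Q)$ is real and never vanishes. It equals $1$ at $a=0$, hence it is positive.

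Let $\tilde Q$ be $Q$ with $G$ in place of $\mathcal G$. It is complex symmetric, and it is similar to $Q$ because the $L_e$ are block diagonal. Its real part is nonnegative, because (8) has modulus at most $1$ by Hölder's inequality.

Write each inserted factor as the mean of $\exp(i\sqrt{a_e}\,\eta_e\cdot L_eX)$ over a standard normal vector $\eta_e$. Apply (8) and integrate over $\eta$. The result is $\det(1+\tilde Q)^{-1/2}$, on the branch continuous in $a$. Thus

$$\mathrm{Tr}\,T[a]=Z_0\,e^{-\Phi(s)}>0,\qquad\Phi=\tfrac12\log\det(1+Q). \tag{12}$$

**Convexity of $\Phi$.** Let $\Pi_e$ project on the block $e$, and let $\partial_e=\partial/\partial s_e$. From $\partial_eQ=\frac12(\Pi_eQ+Q\Pi_e)$ we get $\partial_eR=\frac12[(1-R)\Pi_eR+R\Pi_e(1-R)]$, and

$$\partial_e\Phi=\tfrac12\mathrm{tr}R_{ee},\qquad\partial_e\partial_{e'}\Phi=\tfrac12\left[\delta_{ee'}\,\mathrm{tr}R_{ee}-\mathrm{tr}(R_{ee'}R_{e'e})\right]. \tag{13}$$

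Put $w_e=w(t_e)$. With $\|\cdot\|_F$ the Frobenius norm, put

$$p_e(t)=\sqrt{a_e}\,\|\mathcal G_a(t,t_e)L_e^T\|_F,\qquad p'_e(t)=\sqrt{a_e}\,\|L_e\,\mathcal G_a(t_e,t)\|_F .$$

Apply (10) with $t_0=t_e$ and $f=\sqrt{a_e}L_e^Tv$, and sum over an orthonormal basis of vectors $v$. Do the same for the transposed kernel with $\chi=0$. For every $t$ this gives

$$\sum_{e'}\frac{w_{e'}^2}{w_e^2}\|R_{e'e}\|_F^2+c\,\frac{w(t)^2}{w_e^2}\,p_e(t)^2\le\mathrm{tr}R_{ee},$$

$$\sum_{e'}\|R_{ee'}\|_F^2+c\,p'_e(t)^2\le\mathrm{tr}R_{ee}.$$

The Cauchy–Schwarz inequality then yields

$$\sum_{e'}\frac{w_{e'}}{w_e}\left|\mathrm{tr}(R_{ee'}R_{e'e})\right|+c\,\frac{w(t)}{w_e}\,p_e(t)p'_e(t)\ \le\ \mathrm{tr}R_{ee}. \tag{14}$$

For $w=1$ this says that the Hessian (13) is diagonally dominant with nonnegative diagonal. **So $\Phi$ is convex on $\mathbb R^d$ for every magnetic field.**

Also $\|R_{ee}\|_F^2\le\mathrm{tr}R_{ee}$ implies $0\le\mathrm{tr}R_{ee}\le n$, so the first and second derivatives of $\Phi$ are bounded. Finally, (11) with $\mu=0$ gives $0\le\partial\Phi/\partial a_e\le n\Lambda^3$. Hence

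$$0\le\Phi(s)\le\Phi_*:=dn\Lambda^3\qquad(s\le0). \tag{15}$$

**Mean values.** Let $\langle\cdots\rangle_a$ denote the trace of $T[a]$ with further operators inserted, divided by $\mathrm{Tr}\,T[a]$. Completing the square in $\eta$ gives

$$\langle O_\zeta\rangle_a=\exp\left[-\tfrac12\zeta\cdot\Xi(0)\zeta+\tfrac12b\cdot(1+\tilde Q)^{-1}b\right],\qquad b_e=\sqrt{a_e}\,L_e\,[\Xi(t_e)\zeta]_X . \tag{16}$$

For plane waves in $X$, the resolvent identity turns the same calculation into

$$\Big\langle\prod_je^{if_j\cdot X(t_j)}\Big\rangle_a=\exp\Big[-\tfrac12\sum_{j,l}f_j\cdot J\mathcal G_a(t_j,t_l)J^{-1}f_l\Big]. \tag{17}$$

Every such mean of Weyl operators has modulus at most $1$. Indeed, it is the exponential of a quadratic form in real vectors. By Hölder's inequality it is bounded by $e^{\Phi}$ uniformly in those vectors. So the real part of the form cannot be positive.

Let $\pi$ be the probability density on $s\le0$ proportional to $\exp(\sum_e\theta_es_e-\Phi)$. By (7) and (12),

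$$\frac{\mathrm{Tr}(T^MO_\zeta)}{\mathrm{Tr}\,T^M}=\mathbb E_\pi\langle O_\zeta\rangle_a . \tag{18}$$

The density $\pi$ is log-concave, the estimator is bounded by $1$, and there is no mean phase to divide by.

## III. Description of the algorithm

1) Replace $U$ by an elementary potential. Cut each $\lambda_\alpha$ to an interval $[a_-,a_+]$, and move its mass down to the nearest point of a geometric grid with ratio $1+\delta_1$. In steps 2–6, $k$, $\Lambda$ and $E_*$ refer to this new potential.

2) Choose $M$ so that $12\beta E_*\sqrt\tau\le\varepsilon$.

3) Compute $\Xi$ and $\mathcal G$ from (9), and $Z_0=|\det(1-e^{-i\beta\Sigma h})|^{-1/2}$.

4) Put $\xi_e=-\theta_es_e$ and $S(\xi)=\sum_e\xi_e+\Phi$. Take $m=\lceil4(1+d+\Phi_*)^2/\varepsilon\rceil$ and form the convex body

$$\mathcal K=\Big\{(\xi,z)\in\mathbb R_+^d\times\mathbb R_+^m:\ S(\xi)+\sum_jz_j\le m\Big\}.$$

A membership test costs one determinant of size at most $nd$.

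5) Estimate the volume of $\mathcal K$ by a random walk. Return $Z_0\,m!\,m^{-m}\,\mathrm{vol}\,\mathcal K$ as the value of $Z(\beta)$.

6) Draw $O(\varepsilon^{-2}\log\delta^{-1})$ independent, nearly uniform points of $\mathcal K$. Return the average of (16) over them.

7) For the ground state, run steps 1–6 with $\beta=1+2\Lambda^2(2E_*+\log\varepsilon^{-1})$, using the parameters of the original $H$. Return $-\beta^{-1}\log Z$ as the energy.

We now show that each step adds an error $O(\varepsilon)$ at polynomial cost.

**Step 1.** Concavity gives $\mathrm{Ein}((1+\delta_1)z)\le(1+\delta_1)\mathrm{Ein}\,z$ and $\mathrm{Ein}(az)\le(1+z)\mathrm{Ein}\,a$. So the new function $\bar u$ satisfies

$$0\le u(z)-\bar u(z)\le(1+z)\Big[\delta_1u(1)+\int_{a\notin[a_-,a_+]}\mathrm{Ein}(a)\,\lambda(da)\Big].$$

The bracket can be made arbitrarily small. The new Hamiltonian $\bar H$ is at least $\frac12X\cdot KX$, which dominates a multiple of each $q_\alpha$. Hence for any $\eta>0$ we can arrange

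$$0\le H-\bar H\le\eta\,(1+\bar H). \tag{19}$$

For the functions of Theorem 2, the tails of the integral are bounded by positive powers of $a_-$ and $1/a_+$. The new $k$ and $\Lambda$ are therefore polynomial in the old ones and $1/\eta$.

Let $\rho$ and $\bar\rho$ be the two Gibbs states. Convexity of $\log\bar Z$ in $\beta$, together with (5) for the original $H$, gives

$$\mathrm{Tr}\,\bar\rho\bar H\le\frac2\beta\log\frac{\bar Z(\beta/2)}{\bar Z(\beta)}\le\frac2\beta\log\frac{Z_0(\beta/2)}{Z(\beta)}\le4E_* .$$

The relative entropy of $\bar\rho$ with respect to $\rho$ and the number $\log(\bar Z/Z)$ are both nonnegative. Their sum is $\beta\,\mathrm{Tr}\,\bar\rho(H-\bar H)\le5\beta\eta E_*$. Take $\eta=\varepsilon^2/(10\beta E_*)$. Then $\log(\bar Z/Z)\le\varepsilon^2/2$, and Pinsker's inequality gives $\|\bar\rho-\rho\|_1\le\varepsilon$.

**Step 2.** By the Feynman–Kac–Itô formula [18], $T$ and $e^{-\tau H}$ are averages over the same Brownian paths $X_t$. Both contain the same magnetic and trap factor, of modulus at most $1$. They differ only in the remaining factors, $\prod_\alpha F_{\tau g_\alpha}(q_\alpha(X_{\tau/2}))$ and $\exp[-\int_0^\tau U(X_t)dt]$.

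The function $\mathrm{Ein}(r^2/2)$ has derivative at most $\min(r,2/r)\le\sqrt2$. With (6), the two factors therefore differ by at most

$$\tau^2k\Lambda^2+\sqrt2\,k\Lambda^2\int_0^\tau|X_t-X_{\tau/2}|\,dt .$$

This bound does not depend on the starting point. Minkowski's integral inequality and $\mathbb E|X_t-X_{\tau/2}|\le\sqrt{n\tau}$ give $\|T-e^{-\tau H}\|\le3E_*\tau^{3/2}$.

Write $T^M-e^{-\beta H}$ as a telescoping sum and use Hölder's inequality for Schatten norms:

$$\|T^M-e^{-\beta H}\|_1\le3\beta E_*\sqrt\tau\,\max\left(\mathrm{Tr}\,T^{M-1},\,Z(\beta-\tau)\right).$$

Let $Z_+=\max(\mathrm{Tr}\,T^M,Z(\beta))\ge e^{-\beta E_*}$. Since $0\le T\le e^{-\tau H_0}$ and $U\ge0$, both $\mathrm{Tr}\,T^{M/2}$ and $Z(\beta/2)$ are at most $Z_0(\beta/2)$. Traces of powers are log-convex in the exponent. So the maximum above is at most

$$Z_+^{1-2/M}Z_0(\beta/2)^{2/M}\le e^{4\tau E_*}Z_+\le2Z_+ .$$

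The trace-norm error is thus at most $\varepsilon Z_+/2$. This forces $Z_+\le2Z(\beta)$, and we obtain

$$\|T^M-e^{-\beta H}\|_1\le\varepsilon\,Z(\beta). \tag{20}$$

This controls the partition function and every bounded observable.

**Steps 4–6.** Step 4 is a standard lifting of a log-concave function to a convex body. We have

$$\frac{\mathrm{Tr}\,T^M}{Z_0}=\int_{\mathbb R_+^d}e^{-S}d\xi,\qquad\frac{m!}{m^m}\,\mathrm{vol}\,\mathcal K=\int_{\mathbb R_+^d}\Big(1-\frac Sm\Big)_+^m d\xi .$$

The second integrand is also proportional to the $\xi$-marginal of the uniform law on $\mathcal K$. For $S\ge0$,

$$0\le e^{-S}-(1-S/m)_+^m\le S^2e^{-S}/m .$$

By (15), $\mathbb E_\pi e^{S/2}\le2^de^{\Phi_*}$. Apply Jensen's inequality to the variable $\exp(1+S/2)$ and the function $(\log v)^2$, which is concave on its range. This gives $\mathbb E_\pi S^2\le4(1+d+\Phi_*)^2\le\varepsilon m$. Hence the two integrals agree to relative error $\varepsilon$, and the two normalized laws agree to $\varepsilon$ in total variation.

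We now use the theorem of Dyer, Frieze and Kannan [19]. Let a convex body be given by a membership test and lie between two known balls. Then a random walk gives its volume to relative error $\varepsilon$ with probability $1-\delta$. It also gives a point whose law is within $\varepsilon$ of uniform in total variation. The cost is polynomial in the dimension, the ratio of the radii, $\varepsilon^{-1}$ and $\log\delta^{-1}$.

By (15), $\mathcal K$ lies between the simplices $\{\sum\xi_e+\sum z_j\le m/2\}$ and $\{\sum\xi_e+\sum z_j\le m\}$ in the positive orthant, so the theorem applies. The estimator in (18) is bounded by $1$, so Hoeffding's inequality gives the sample size in step 6. Rescaling $\varepsilon$ and $\delta$ by constants proves Theorem 2(a). ∎

Step 7 needs the spectral gap.

## IV. Analytical bound for the spectral gap

By (19) and the min-max principle, the eigenvalues of $\bar H$ tend to those of $H$ as $\eta\to0$. It is therefore enough to prove Theorem 1 for an elementary potential.

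Fix $0<\mu<\omega$ and $f\in\mathbb R^n$, and put $O=e^{if\cdot X}$. Take integers $\beta$, $t$ and $1/\tau$ with $1\le t\le\beta/2$. Let $\chi$ be $\mu$ times the distance from $0$ on the circle, so that $w(0)=1$ and $w(t)=e^{\mu t}$. Below, $A$ denotes constants independent of $a$, $\tau$, $\beta$ and $t$.

**Correlations at fixed $a$.** Put

$$I_t(s)=\exp\left[-\tfrac12f\cdot J\mathcal G_a(t,t)J^{-1}f\right].$$

By (17) this is the mean of both $O$ and $O^\dagger$ at time $t$, and $|I_t|\le1$. Equations (17) and (11) give

$$\left|\langle O^\dagger(t)\,O(0)\rangle_a-I_tI_0\right|\le Ae^{-\mu t}. \tag{21}$$

Since $\partial_e\mathcal G_a(t,t)=-a_e\mathcal G_a(t,t_e)L_e^TL_e\mathcal G_a(t_e,t)$, we also have

$$|\partial_eI_t|\le\tfrac12|f|^2\,p_e(t)\,p'_e(t). \tag{22}$$

Apply (10) at $t_0=0$, and its transposed version with $\chi=0$. Summing over a basis and using (11) gives $\sum_ew_e^2p'_e(0)^2\le n/c$ and $\sum_ep_e(0)^2\le n/c$. Therefore

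$$\sum_ew_e|\partial_eI_0|\le\frac{n|f|^2}{2c}. \tag{23}$$

**Correlations carried by $a$.** Replace the constraint $s\le0$ by a smooth wall:

$$\Psi(s)=\Phi(s)+\sum_e\left[-\theta_es_e+\varkappa\log\big(1+\exp(\varkappa s_e)\big)\right].$$

As $\varkappa\to\infty$, the probability density proportional to $e^{-\Psi}$ tends to $\pi$ in $L^1$, by dominated convergence. It suffices to bound the covariance of $I_0$ and $I_t$ uniformly in large $\varkappa$.

The function $\Psi$ is smooth with bounded Hessian $\Psi''$. Consider the stationary Langevin process $ds=-\nabla\Psi\,d\sigma+\sqrt2\,dW_\sigma$, with semigroup $\mathcal P_\sigma$. Integration by parts gives

$$\frac d{d\sigma}\mathbb E[I_0\,\mathcal P_\sigma I_t]=-\mathbb E[\nabla I_0\cdot\nabla\mathcal P_\sigma I_t].$$

Integrate over $\sigma$, use ergodicity, and differentiate the flow with respect to its starting point. This yields the Helffer–Sjöstrand formula

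$$\mathbb E[I_0I_t]-\mathbb E I_0\,\mathbb E I_t=\int_0^\infty\mathbb E\left[\nabla I_t(s(\sigma))\cdot v(\sigma)\right]d\sigma, \tag{24}$$

where $dv/d\sigma=-\Psi''(s(\sigma))\,v$ and $v(0)=\nabla I_0(s(0))$.

The wall adds only a nonnegative diagonal to the Hessian. So (13) and (14) give

$$w_e\Psi''_{ee}-\sum_{e'\ne e}w_{e'}|\Psi''_{e'e}|\ \ge\ \tfrac12c\,e^{\mu t}\,p_e(t)\,p'_e(t).$$

Let $\mathcal N(\sigma)=\sum_ew_e|v_e(\sigma)|$. For almost every $\sigma$, the last inequality and (22) imply

$$-\frac{d\mathcal N}{d\sigma}\ \ge\ \tfrac12c\,e^{\mu t}\sum_e|v_e|\,p_e(t)p'_e(t)\ \ge\ \frac{c\,e^{\mu t}}{|f|^2}\,|\nabla I_t\cdot v| .$$

Integrate along each path and bound $\mathcal N(0)$ by (23). Then (24) is at most $n|f|^4e^{-\mu t}/(2c^2)$ in modulus.

**The spectrum.** Combine this bound with (21), and let $\tau\to0$ using (20):

$$\left|\frac{\mathrm{Tr}\left(e^{-(\beta-t)H}O^\dagger e^{-tH}O\right)}{Z(\beta)}-\left|\frac{\mathrm{Tr}\left(e^{-\beta H}O\right)}{Z(\beta)}\right|^2\right|\le Ae^{-\mu t}.$$

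Let $P_E$ be the eigenprojections of $H$. Write $P_0$ for $P_{E_0}$, and put $o=\mathrm{Tr}(P_0O)/\mathrm{Tr}P_0$. The limit $\beta\to\infty$ gives, for all integers $t\ge1$,

$$\|P_0OP_0-oP_0\|_F^2+\sum_{E>E_0}e^{-t(E-E_0)}\|P_EOP_0\|_F^2\ \le\ Ae^{-\mu t}\,\mathrm{Tr}P_0 .$$

All terms are nonnegative. Hence $P_0OP_0=oP_0$, and $P_EOP_0=0$ whenever $0<E-E_0<\mu$.

Let $\psi_0$ be a ground state. Suppose an eigenfunction $\psi_1\perp\psi_0$ has energy below $E_0+\mu$. Then $\int\overline{\psi_1}\,\psi_0\,e^{if\cdot X}dX=0$ for every $f$, so $\overline{\psi_1}\,\psi_0=0$ almost everywhere. This is impossible. Both functions are nonzero and real-analytic, since they solve an elliptic equation with analytic coefficients. Letting $\mu\to\omega$ proves Theorem 1. ∎

**Step 7.** Write $Z(\beta)=e^{-\beta E_0}(1+r)$. By Theorem 1 and (5),

$$r\le e^{-(\beta-1)\omega}\,Z(1)\,e^{E_0}\le e^{-(\beta-1)\omega+2E_*}\le\varepsilon$$

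for the chosen $\beta$. So $|E_0+\beta^{-1}\log Z|\le\varepsilon$ and $\|\rho-P_0\|_1\le2\varepsilon$. This $\beta$ is polynomial in the parameters, which proves Theorem 2(b). ∎

## V. Discussion of the results

**One electron.** Take the two-dimensional electron of [1], with cyclotron frequency $b>0$ and an added trap $K=\kappa$. Put $\Omega=(\kappa+b^2/4)^{1/2}$. For $U=0$ there is nothing to sample, and $Z_0$ gives $E_0=\Omega$ and $\omega=\Omega-b/2$. As $\kappa\to0$ the levels $E_0+j\omega$ merge into the degenerate Landau level $b/2$ studied in [1].

This example also checks (12). At $\beta=\infty$ one has $\mathcal G(0)=1/(2\Omega)$, so one insertion of $e^{-ar^2/2}$ has weight $(1+a/2\Omega)^{-1}$. Direct integration against $|\psi_0|^2\propto e^{-\Omega r^2}$ gives the same value.

**Sharpness of the gap.** Consider identical particles in a common trap, with pair potentials only. The centre of mass separates and keeps the one-particle frequencies [20], so $E_0+\omega$ is an eigenvalue. Theorem 1 then gives $E_1-E_0=\omega$. The Kohn mode is thus a lowest excitation for every $N$, field and coupling.

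**Bosons.** For identical particles $\psi_0$ is symmetric. Indeed, the ground state of $H_0+vU$ is simple for all $0\le v\le1$, so its sign under a transposition is constant in $v$. At $v=0$ it is a Gaussian without zeros, so the sign is $+1$. Theorem 2(b) therefore applies to bosons.

**Other potentials.** The thermal method remains exact when a repulsive or asymmetric term is added, at a higher cost. Let $V=\int e^{if\cdot X}\nu(df)$ be real and Lipschitz. Suppose $\nu$ has finite total variation $v$, and that we can sample $|\nu|/v$ and evaluate the phase of $\nu$.

Since $0\le V+v\le2v$, the estimates for steps 1 and 2 still apply, with constants that include $v$ and the Lipschitz constant. Expanding the exponential writes $e^{-\tau(V+v)}$ as the mean of a product of plane waves with unimodular coefficients. The number of factors is Poisson with mean $\tau v$. By Section II the resulting estimators are bounded by $1$, while the ratio of the partition functions with and without $V+v$ is at least $e^{-2\beta v}$. The cost is multiplied by $e^{O(\beta v)}$, and this exponent does not depend on the field or on $U$.

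**Limits.** The polynomial bound is proved only for the attractive class (3) with the symmetry (2). It does not cover Coulomb interactions, fermions or anyons, and the thermal results are for distinguishable particles. Some restriction is necessary in Theorem 1, since repulsion produces ground-state level crossings already for two particles in a quantum dot [12]. The degree of our polynomial is high and has not been optimized. No simulations are reported.
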